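\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Ui}{\mathcal{U}}
\newcommand{\Wd}{\mathcal{W}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Det}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\qinit}{q_{\mathsf{init}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Exactly Complete Supermartingale Certificates for Quantitative Omega-regular Verification and Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exactly Complete Supermartingale Certificates}
\institute{}
\maketitle

\begin{abstract}
We give a supermartingale certificate that exists if and only if a discrete-time stochastic system satisfies an $\omega$-regular specification with probability at least $p$. The equivalence holds for all Borel systems, all Borel sets of initial states, and all thresholds, including the true probability itself. The strongest earlier result for quantitative specifications was completeness up to an arbitrarily small error. Our certificate needs one safety and two liveness components, whatever the specification, and we show that one liveness component is not enough. It is also complete for control: every randomized history-dependent strategy is matched by a deterministic controller that stores only its initial state, a step counter, and finitely many bits. Limit-deterministic B\"uchi supermartingales are a special case.

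\keywords{Supermartingales \and Completeness \and Probabilistic verification \and Stochastic control}
\end{abstract}

\section{Introduction}

The probability that an infinite-state stochastic system meets a temporal specification can rarely be computed. A \emph{supermartingale certificate} bounds it by means of a few functions on the state space, which are checked one transition at a time. A class of certificates is \emph{sound} if every bound it proves is true, and \emph{complete} if it proves every true bound.

Henzinger, Mallik, Sadeghi, and \v{Z}ikeli\'c~\cite{HMSZ} introduced limit-deterministic B\"uchi supermartingales (LDBSMs) for lower bounds on the probability of $\omega$-regular specifications. Their main theorem is that LDBSMs are sound. They observed that LDBSMs are incomplete, and left completeness for future work.

Much has been proved since. Abate, Giacobbe, Ichtchenko, and Roy~\cite{AGIR} obtained certificates for countable Markov chains that are complete for probability one, and complete up to an arbitrary $\varepsilon>0$ for other thresholds. Their underlying decomposition holds on general state spaces. Combining it with a reachability rule of Labbadi et al.~\cite{LMSS}, Bahari Kordabad et al.~\cite{KMMS} obtained completeness for probability one on general state spaces, separately for each initial state. Three gaps remain. The quantitative rules lose an $\varepsilon$, and this loss occurs already for a one-dimensional polynomial system (Proposition~\ref{prop:loss}). The general-space certificates depend on the initial state. Finally, these completeness results concern verification and not control.

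We close all three gaps with \emph{vanishing supermartingales (VSMs)}. Our main result, Theorem~\ref{thm:main}, characterizes both problems posed in~\cite{HMSZ} and assumes nothing beyond measurability. Our contributions are the following.
\begin{enumerate}
\item {\bf Verification: Exact completeness.} VSMs are sound, and a single VSM certifies the exact satisfaction probability at all initial states at once. Its liveness components take one scalar argument besides the state. For any fixed initial distribution we eliminate this argument, so that finitely many real functions of the state suffice.
\item {\bf Size: Three components.} For each specification we build an automaton on which one safety and two liveness components suffice. In general, no automaton with a single Streett pair is exact. In particular, no choice of supermartingale conditions over B\"uchi automata can make the approach of~\cite{HMSZ} exactly complete.
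\item {\bf Control: Exact completeness.} If any strategy meets the threshold, then so does a certified deterministic controller whose memory consists of the initial state, a step counter, and a finite part.
\end{enumerate}

\section{Preliminaries}

We use standard martingale theory~\cite{Williams}, and write $\F$ and $\G$ for ``eventually'' and ``always.'' All state, input, disturbance, and memory spaces are nonempty and standard Borel.

\subsection{Stochastic Dynamical Systems and the Problem Statement}

\para{Stochastic dynamical systems.} Following~\cite{HMSZ}, a \emph{stochastic dynamical system (SDS)} has a state space $\X$, an input space $\Ui$, a disturbance space $\Wd$ with a distribution $\lambda$, a Borel map $f\colon\X\times\Ui\times\Wd\to\X$, and a Borel set $\Init\subseteq\X$. It evolves by $x_{t+1}=f(x_t,u_t,w_t)$, where $w_t\sim\lambda$ is independent of the past and of $u_t$. A Borel map $L\colon\X\to\Sigma$ labels states with letters of a finite alphabet. A \emph{specification} is an $\omega$-regular language $\varphi\subseteq\Sigma^\omega$. We also write $\varphi$ for the event $L(x_0)L(x_1)\dots\in\varphi$.

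\para{Strategies and controllers.} A \emph{strategy} $\sigma$ draws each $u_t$ from a Borel kernel that may depend on the entire history. It induces a measure $\PP^\sigma_x$ for each starting state $x$, and $x\mapsto\PP^\sigma_x[E]$ is Borel for each event $E$. A \emph{controller} $\pi$ is a deterministic strategy given by a memory space $M$ and Borel maps
\[ m_0=\iota(x_0),\qquad m_{t+1}=\eta(x_t,m_t),\qquad u_t=\pi(x_t,m_t). \]
It is \emph{memoryless} if $|M|=1$. It is \emph{clocked} if $M=\X\times\NN\times Z$ for a finite set $Z$ and $m_t$ always has the form $(x_0,t,z_t)$.

\para{Problem statement.} Fix an SDS, a specification $\varphi$, and $p\in[0,1]$. A strategy $\sigma$ \emph{achieves $p$} if $\PP^\sigma_{x}[\varphi]\ge p$ for every $x\in\Init$. The \emph{verification problem} asks for a proof that a given controller achieves $p$. The \emph{control problem} asks for a controller together with such a proof.

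\begin{example}[Running example]\label{ex:run}
Consider the uncontrolled system on $\X=[0,1]$ given by $x_{t+1}=x_t+w_t\,x_t(1-x_t)$, with $w_t$ uniform on $[-1,1]$. Let $\Init=[3/4,1]$ and $\varphi=\F\G(x\ge 1/2)$. The state is a bounded martingale, so it converges, and the conditional variances $x_t^2(1-x_t)^2/3$ of its increments are almost surely summable. Its limit is therefore $0$ or $1$, and $\PP_x[\varphi]=x$. The best threshold is $p=3/4$. A path that starts in $(0,1)$ stays in $(0,1)$ forever.
\end{example}

\subsection{Automata and Products}

\para{Streett automata.} An \emph{automaton with $k$ pairs} has a finite state set $Q$, an initial state $\qinit$, a transition map $\Delta\colon Q\times\Sigma\to 2^Q\setminus\{\emptyset\}$, and sets $A_i,B_i\subseteq Q\times\Sigma$ for $1\le i\le k$. A run $q_0q_1\dots$ on $a_0a_1\dots$ is \emph{accepting} if, for each $i$, the sequence $(q_t,a_t)$ visits $A_i$ finitely often or visits $B_i$ infinitely often. B\"uchi automata are the case $k=1$, $A_1=Q\times\Sigma$. A B\"uchi automaton is \emph{limit-deterministic} (an LDBA) if its accepting states lie in a deterministic part that cannot be left.

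\para{Parity automata.} Every $\varphi$ is recognized by a deterministic parity automaton~\cite{Thomas}. We fix one, $\Det$, with states $Q_\Det$, transition function $\Delta_\Det$, and priorities $c\colon Q_\Det\to C=\{0,\dots,c_{\max}\}$. It accepts when $c_\infty=\limsup_t c(q_t)$ is even.

\para{Products.} Fix a controller $\pi$ and an automaton for $\varphi$. A \emph{resolver} is a Borel map $\rho$ on $S=\X\times M\times Q$ with $\rho(x,m,q)\in\Delta(q,L(x))$. Setting $q_{t+1}=\rho(x_t,m_t,q_t)$ turns $s_t=(x_t,m_t,q_t)$ into a Markov chain on $S$, the \emph{product}. We write $K$ for its kernel, $Kg(s)=\int g(s')K(s,\mathrm{d}s')$, and $\PP_s,\EE_s$ for its law and expectation from $s$. Put $x^\times=(x,\iota(x),\qinit)$ and $\Init^\times=\{x^\times\mid x\in\Init\}$.

We identify $A_i$ with $\{(x,m,q)\mid(q,L(x))\in A_i\}$, and likewise $B_i$. Let $\Acc$ be the event that the run $(q_t)$ is accepting. An accepting run witnesses $\varphi$, so
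\begin{equation}\label{eq:product}
\PP^\pi_x[\varphi]\ \ge\ \PP_{x^\times}[\Acc].
\end{equation}
The resolver is \emph{lossless} if equality holds for all $x\in\X$. The unique resolver of a deterministic automaton is lossless.

We need the following known form of L\'evy's zero-one law. Here $\theta$ is the shift on paths.

\begin{lemma}\label{lem:levy}
Let $E$ be an event of a Markov chain with $E\subseteq\theta^{-1}E$, and let $E^*=\bigcup_n\theta^{-n}E$. From every starting state, $\PP_{s_t}[E]\to\one_{E^*}$ almost surely.
\end{lemma}
\begin{proof}
Let $(\mathcal{F}_t)$ be the natural filtration. For $t\ge n$, the Markov property gives
\[ \PP[\theta^{-n}E\mid\mathcal{F}_t]\le\PP[\theta^{-t}E\mid\mathcal{F}_t]=\PP_{s_t}[E]\le\PP[E^*\mid\mathcal{F}_t]. \]
By L\'evy's law, the outer terms tend to $\one_{\theta^{-n}E}$ and $\one_{E^*}$ as $t\to\infty$. Now let $n\to\infty$. \qed
\end{proof}

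\section{An Exactly Complete Certificate}\label{sec:theory}

\subsection{Intuitive Overview}

The quantitative rules of~\cite{HMSZ,AGR25,AGIR} share a pattern. They bound the probability of leaving a set of states, the \emph{stochastic invariant}, and prove that almost every path that stays in it satisfies $\varphi$. Every path that leaves is counted as a failure. This cannot be exact when failure is never certain at a finite time.

\begin{proposition}\label{prop:loss}
Start Example~\ref{ex:run} at $x_0=3/4$. Let $\tau$ be a stopping time, such as the exit time of a stochastic invariant, and suppose that $\varphi$ holds almost surely on $\{\tau=\infty\}$. Then $\PP[\tau=\infty]<3/4$.
\end{proposition}
\begin{proof}
Since $\varphi$ fails with probability $1/4$, we have $\PP[\tau<\infty]>0$. By the strong Markov property, $\PP[\varphi\cap\{\tau<\infty\}]=\EE[x_\tau\one_{\tau<\infty}]>0$. Hence $\PP[\tau=\infty]=\PP[\varphi]-\PP[\varphi\cap\{\tau<\infty\}]<3/4$. \qed
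\end{proof}

We keep the division into a safety component $V$ and liveness components $W_i$, but change what the liveness components prove. A failing path need not reach $\{V\ge1\}$. It only has to satisfy $\liminf_tV(s_t)\ge1$, which is enough to bound the failure probability by $V(s_0)$.

To this end, $W_i$ takes a \emph{precision} $\delta\in(0,1)$ as a second argument. At precision $\delta$ it must decrease by some $d(\delta)>0$ at visits to $A_i$, but only in the region where $V+W_i<1$. Since $W_i$ becomes arbitrarily small as $\delta$ varies, these regions exhaust $\{V<1\}$.

\subsection{Vanishing Supermartingales}

\begin{definition}[VSM certificates]\label{def:vsm}
A \emph{VSM} for a product with $k$ pairs consists of a Borel set $I\subseteq S$, Borel functions $V\colon I\to[0,\infty)$ and $W_1,\dots,W_k\colon I\times(0,1)\to[0,\infty)$, and a function $d\colon(0,1)\to(0,\infty)$. The following must hold for every $i$ and every $s\in I$ with $V(s)<1$.
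\begin{enumerate}[(a)]
\item \emph{Safety condition:} $K(s,I)=1$ and $KV(s)\le V(s)$.
\item \emph{Vanishing condition:} $\inf_{\delta}W_i(s,\delta)=0$.
\item \emph{Decrease condition:} for every $\delta$, if $s\notin B_i$ and $V(s)+W_i(s,\delta)<1$, then
\[ KW_i(\cdot,\delta)(s)\ \le\ W_i(s,\delta)-d(\delta)\,\one_{A_i}(s). \]
\end{enumerate}
The VSM \emph{proves $p$} if $\Init^\times\subseteq I$ and $V\le1-p$ on $\Init^\times$. It is \emph{separable} if $W_i(s,\delta)=\delta R_i(s)$ for functions $R_i\colon I\to[0,\infty)$.
\end{definition}

A separable VSM involves only the $k+1$ functions $V,R_1,\dots,R_k$ of the state. Condition (b) is then automatic. Condition (c) says that $R_i$ does not increase in expectation outside $B_i$, and that its expected decrease on $A_i\setminus B_i$ is bounded away from zero wherever $R_i/(1-V)$ is bounded.

\begin{theorem}[Main theorem]\label{thm:main}
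For every $\omega$-regular $\varphi$ there is an automaton $\Aut_\varphi$ with two pairs such that the following hold for every SDS and every $p\in[0,1]$.
\begin{enumerate}[(i)]
\item A controller achieves $p$ if and only if, for some resolver, its product with $\Aut_\varphi$ has a VSM that proves $p$.
\item Some strategy achieves $p$ if and only if, for some clocked controller and some resolver, the product with $\Aut_\varphi$ has a VSM that proves $p$.
\item If $\Init$ is countable, the VSMs in (i) and (ii) can be taken separable. Both equivalences also hold, with separable VSMs, when $x_0$ is drawn from an arbitrary distribution. In that case ``achieves $p$'' means $\PP[\varphi]\ge p$, and ``proves $p$'' means that $x_0^\times\in I$ almost surely and $\EE[V(x_0^\times)]\le1-p$.
\end{enumerate}
The same statements hold for every deterministic Streett automaton for $\varphi$.
\end{theorem}

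The theorem follows from Theorems~\ref{thm:sound}--\ref{thm:control} below, and its proof is assembled at the end of Section~\ref{sec:control}. We begin with soundness.

\begin{theorem}[Soundness]\label{thm:sound}
Every VSM satisfies $\PP_s[\Acc]\ge1-V(s)$ for all $s\in I$.
\end{theorem}
\begin{proof}
Let $v=\min(V,1)$ on $I$ and $v=1$ outside $I$. By (a), $Kv\le v$ on all of $S$. Let $E_i$ be the event that $B_i$ is never visited and $A_i$ is visited infinitely often. We first show that
\begin{equation}\label{eq:Ei}
\PP_s[E_i]\le v(s)\qquad\text{for all } s\in S.
\end{equation}
We may assume $v(s)<1$. Fix $\delta$. Let $Y=\min(V+W_i(\cdot,\delta),1)$ on $I$ and $Y=1$ outside $I$. By (a) and (c), $KY\le Y-d(\delta)\one_{A_i}$ on the set $\{Y<1\}\setminus B_i$. Let $\tau\ge0$ be the first time outside this set. Summing over time gives, for each $n$,
\[ \EE_s[Y(s_{\tau\wedge n})]+d(\delta)\,\EE_s\Big[\sum_{t<\tau\wedge n}\one_{A_i}(s_t)\Big]\le Y(s). \]
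Thus $A_i$ is almost surely visited finitely often before $\tau$. So almost every path in $E_i$ has $\tau<\infty$, and then $Y(s_\tau)=1$ because $s_\tau\notin B_i$. The same inequality now yields
\[ \PP_s[E_i]\le\lim_n\PP_s[\tau\le n,\ Y(s_\tau)=1]\le Y(s)\le V(s)+W_i(s,\delta). \]
Taking the infimum over $\delta$ and using (b) proves~\eqref{eq:Ei}.

We have $E_i\subseteq\theta^{-1}E_i$, and the complement of $\Acc$ is $\bigcup_iE_i^*$. By Lemma~\ref{lem:levy} and~\eqref{eq:Ei}, $v(s_t)\to1$ almost surely outside $\Acc$. Fatou's lemma and $Kv\le v$ give
\[ 1-\PP_s[\Acc]\le\EE_s[\liminf_t v(s_t)]\le\liminf_t\EE_s[v(s_t)]\le v(s). \]
This is the claim, since $v\le V$ on $I$. \qed
\end{proof}

\begin{theorem}[Exact completeness]\label{thm:complete}
Consider any product, and let $V(s)=1-\PP_s[\Acc]$.
\begin{enumerate}[(i)]
\item There is a VSM with safety component $V$, with $I=S$, and with $d(\delta)=\delta^2$.
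\item For every probability measure $\mu$ on $S$, there is a separable VSM with $\mu(I)=1$ whose safety component is the restriction of $V$ to $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\theta^{-1}\Acc=\Acc$, we have $KV=V$. Let $N_i\in\NN\cup\{\infty\}$ be the number of visits to $A_i$ strictly before the first visit to $B_i$. A path with $N_i=\infty$ is not accepting, so $\PP_s[N_i<\infty]\ge1-V(s)$. Define
\[ H_i(s,\delta)=\EE_s\big[(1-(1-\delta)^{N_i})\,\one_{N_i<\infty}\big]\in[0,1]. \]
This function is Borel in $s$ and continuous in $\delta$, hence jointly Borel. By dominated convergence, $H_i(s,\delta)\to0$ as $\delta\to0$.

On paths that start at $s\notin B_i$ we have $N_i=\one_{A_i}(s)+N_i\circ\theta$. Hence $KH_i(\cdot,\delta)=H_i(\cdot,\delta)$ outside $A_i\cup B_i$. For $s\in A_i\setminus B_i$ we get
\begin{equation}\label{eq:drift}
\begin{split}
H_i(s,\delta)-KH_i(\cdot,\delta)(s)&=\delta\,\EE_s\big[(1-\delta)^{N_i-1}\one_{N_i<\infty}\big]\\
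&\ge\delta\,\big(\PP_s[N_i<\infty]-H_i(s,\delta)\big)\\
&\ge\delta\,\big(1-V(s)-H_i(s,\delta)\big).
\end{split}
\end{equation}
The first line also shows that the difference is nonnegative.

(i) Put $W_i(s,\delta)=\delta+H_i(s,\delta)$. Conditions (a) and (b) hold. If $V(s)+W_i(s,\delta)<1$, then the last line of~\eqref{eq:drift} exceeds $\delta^2$, which gives (c).

(ii) Let $\nu=\sum_{t\ge0}2^{-t-1}\mu K^t$. By dominated convergence, we can choose $1>\delta_1>\delta_2>\dots>0$ with $\int H_i(\cdot,\delta_j)\,\mathrm{d}\nu\le2^{-j}$ for all $i$ and $j$. Define
\[ R_i=1+\sum_{j\ge1}H_i(\cdot,\delta_j),\qquad
I=\big\{s\ \big|\ \PP_s[\forall i\,\forall t.\ R_i(s_t)<\infty]=1\big\}. \]
Each $R_i$ is $\nu$-integrable, so it is finite $\mu K^t$-almost everywhere for every $t$. Hence the Borel set $I$ has $\mu(I)=1$. For $s\in I$, the values $R_i(s)$ are finite, and $K(s,I)=1$ by the Markov property. Thus (a) and (b) hold for $W_i=\delta R_i$.

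For $s\in I\setminus B_i$, monotone convergence expresses $R_i(s)-KR_i(s)$ as the sum of the nonnegative terms $H_i(s,\delta_j)-KH_i(\cdot,\delta_j)(s)$. This gives (c) outside $A_i$. Suppose now that $s\in A_i$ and $V(s)+\delta R_i(s)<1$. Then
\[ 1-V(s)>\delta\qquad\text{and}\qquad\sum_jH_i(s,\delta_j)<(1-V(s))/\delta. \]
Let $J=\lceil2/\delta\rceil$. Some $j\le J$ must have $H_i(s,\delta_j)<(1-V(s))/2$. By~\eqref{eq:drift}, the $j$th term alone is at least $\delta_j(1-V(s))/2\ge\delta_J\,\delta/2$. So (c) holds with $d(\delta)=\delta^2\,\delta_{\lceil2/\delta\rceil}/2$. \qed
\end{proof}

\begin{example}[An exact polynomial certificate]\label{ex:cert}
In Example~\ref{ex:run}, use the one-state automaton with $A_1=\{x<1/2\}$ and $B_1=\emptyset$. Let $h(x)=x(1-x)$, and take
\[ I=[0,1],\qquad V(x)=1-x,\qquad W_1(x,\delta)=\delta(1+h(x)),\qquad d(\delta)=\delta^3/12. \]
We have $KV=V$ and $Kh=h-h^2/3$. If $V+W_1<1$, then $x>\delta$. If also $x<1/2$, then $h(x)>\delta/2$, so $W_1$ decreases in expectation by $\delta h(x)^2/3>\delta^3/12$. This separable VSM proves $p=3/4$, which by Proposition~\ref{prop:loss} no stochastic invariant can do.
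\end{example}

Theorem~\ref{thm:sound} contains the soundness theorem of~\cite{HMSZ}, by the following proposition.

\begin{proposition}\label{prop:ldbsm}
Let $(V^{\mathrm{safe}},V^{\mathrm{live}},I)$ be an LDBSM with constants $\eta^S,\epsilon^S,M^S,\epsilon^L$, as in \cite[Definition~1]{HMSZ}. Then there is a separable VSM over the same automaton that proves $p=1-\exp(8\eta^S\epsilon^S/(M^S)^2)$.
\end{proposition}
\begin{proof}
An LDBSM has $\Init^\times\subseteq I$, $V^{\mathrm{safe}}\le\eta^S$ on $\Init^\times$, and $V^{\mathrm{live}}\ge0$ on $I$. At each $s\in I$ with $V^{\mathrm{safe}}(s)<0$, it supplies an automaton transition with the following properties. The next state lies in $I$. The increment $D$ of $V^{\mathrm{safe}}$ has mean at most $-\epsilon^S$ and ranges in an interval of length $M^S$. If $s$ is not accepting, then $V^{\mathrm{live}}$ decreases in expectation by at least $\epsilon^L$. Let the resolver pick the first such transition in a fixed order, and the first available transition at all other states.

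Put $\alpha=8\epsilon^S/(M^S)^2$. As in~\cite{Wang}, Hoeffding's lemma gives
\[ \EE[e^{\alpha D}]\le\exp\big(-\alpha\epsilon^S+\alpha^2(M^S)^2/8\big)=1. \]
So $V=\exp(\alpha V^{\mathrm{safe}})$, $W_1=\delta V^{\mathrm{live}}$, and $d(\delta)=\delta\epsilon^L$ form a VSM, and $V\le e^{\alpha\eta^S}=1-p$ on $\Init^\times$. \qed
\end{proof}

\begin{remark}[Separability can fail for uncountable initial sets]\label{rem:sep}
Let $\Init$ be the set of irrationals in $(0,1)$, and let $\X=\Init\cup\NN$. From the point with continued fraction $[0;n_1,n_2,\dots]$, move to $n_j$ with probability $2^{-j}$. From $n\ge1$ move to $n-1$, and let $0$ be absorbing. Then $\G\F(x=0)$ holds almost surely. Suppose that a separable VSM over the one-state B\"uchi automaton proves $p=1$. By (a), $\NN\subseteq I$ and $V=0$ on $\NN$. If $R_1$ were bounded on $\NN$, a single $\delta$ in (c) would give $R_1(n)\ge n\,d(\delta)/\delta$ for all $n$, a contradiction. So we can pick $n_j\ge1$ with $R_1(n_j)\ge2^j$. Then $KR_1=\infty$ at $[0;n_1,n_2,\dots]$, which violates (c). Thus Theorem~\ref{thm:complete}(ii) cannot hold with $I=S$ in general.
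\end{remark}

\subsection{Two Pairs Are Necessary and Sufficient}

An LDBA guesses once how the word will be accepted, and cannot recover from a wrong guess. We obtain $\Aut_\varphi$ by allowing the guess to be revised finitely often.

\begin{theorem}[Number of pairs]\label{thm:pairs}
\begin{enumerate}[(i)]
\item Every $\varphi$ has an automaton $\Aut_\varphi$ with two pairs and at most $2|C||Q_\Det|$ states that admits a lossless resolver for every SDS and every controller.
\item Every $\varphi$ has an LDBA with the following property. For every SDS, controller $\pi$, and $\varepsilon\in(0,1)$, some resolver satisfies $\PP_{x^\times}[\Acc]\ge(1-\varepsilon)\PP^\pi_x[\varphi]$ for all $x$.
\item There is an uncontrolled SDS with one initial state that satisfies $\varphi=\F\G a\wedge\G\F b$ almost surely, such that $\PP[\Acc]<1$ for every one-pair automaton for $\varphi$ and every resolver, with any memory.
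\end{enumerate}
\end{theorem}
\begin{proof}
In (i) and (ii), probabilities $\PP_{(x,m,q)}$ refer to the product with $\Det$.

(i) The states are triples $(q,e,r)$ with $q\in Q_\Det$, an even $e\in C$, and $r\in\{0,1\}$. The run starts with the initial state of $\Det$ and $e=r=0$. On a letter $a$, the automaton may move from $(q,e,r)$ to $(\Delta_\Det(q,a),e',\one_{e'\ne e})$ for any even $e'$. The pairs are
\[ A_1=\{r=1\text{ or }c(q)>e\},\quad B_1=\emptyset,\qquad A_2=\text{everything},\quad B_2=\{c(q)=e\}. \]
A run is accepting exactly when its guess $e$ is eventually constant and equal to $c_\infty$. So the automaton recognizes $\varphi$.

At $(x,m,(q,e,r))$, let the resolver choose the least even $e'$ that maximizes $\PP_{(x,m,q)}[c_\infty=e']$. This is a Borel choice, and it does not affect the evolution of $(x_t,m_t,q_t)$. The events $\{c_\infty=e'\}$ are shift-invariant, so by Lemma~\ref{lem:levy} their probabilities from $(x_t,m_t,q_t)$ converge to their indicators. On almost every path in $\varphi$, the guess therefore eventually equals $c_\infty$. Hence the resolver is lossless.

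(ii) The LDBA first simulates $\Det$. On any transition it may commit to an even $e$. From then on it continues to simulate $\Det$, moves to a rejecting sink after any priority above $e$, and accepts at priority $e$. It recognizes $\varphi$. Let $E_e$ be the event that $c(q_t)\le e$ for all $t$ and $c_\infty=e$. Then $E_e\subseteq\theta^{-1}E_e$ and $E_e^*=\{c_\infty=e\}$.

Let the resolver commit at the first time $\tau$ at which $\PP_{(x_\tau,m_\tau,q_\tau)}[E_e]\ge1-\varepsilon$ for some even $e$, choosing the least such $e$. By Lemma~\ref{lem:levy}, $\tau<\infty$ almost surely on $\varphi$. By the strong Markov property, the run is accepting with probability at least $(1-\varepsilon)\PP[\tau<\infty]$.

(iii) Let the state consist of the time $t$ and the current letter, a subset of $\{a,b\}$. The first letter is fixed. At each time $t\ge1$, $a$ is false with probability $2^{-t}$ and $b$ is false with probability $1/2$, all independently. By the Borel--Cantelli lemmas, $\varphi$ holds almost surely. Consider only words with the given first letter. Every such finite word has positive probability and determines the states visited, hence also the resolved run.

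Suppose that this run is almost surely accepting for the pair $(A,B)$. We claim that some finite word $y$ has no extension on which the run visits $B$ after $y$. Otherwise, we could alternately append a letter without $a$ and a word that leads to a new visit to $B$. This would produce an accepted word that violates $\F\G a$.

Conditioned on the prefix $y$, the run thus almost surely visits $A$ finitely often. Also almost surely, the word contains infinitely many blocks of $|Q|$ consecutive letters without $b$. Fix a word with both properties, and such a block after the last visit to $A$. The run repeats an automaton state along this block. Iterating the resulting cycle forever gives a run that visits $A$ finitely often, on a word that violates $\G\F b$. This run is accepting, a contradiction. \qed
\end{proof}

By (ii) and Theorem~\ref{thm:complete}, a VSM with one liveness component over a suitable LDBA proves every $p<\inf_{x\in\Init}\PP^\pi_x[\varphi]$. By (iii), this inequality has to be strict in general.

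\section{Completeness for Control}\label{sec:control}

Theorem~\ref{thm:complete} certifies a given controller. It remains to show that controllers with little memory can match arbitrary strategies, including optimal ones.

We use three standard facts about standard Borel spaces.
\begin{enumerate}[(F1)]
\item A Borel kernel from $T$ to $T'\times T''$ factors into its marginal on $T'$ and a Borel kernel from $T\times T'$ to $T''$ \cite[Proposition~7.27]{BS}.
\item For each Borel kernel $\kappa$ from $T$ to $T'$ there is a Borel $g\colon T\times[0,1]\to T'$ such that $g(y,\xi)$ has law $\kappa(y,\cdot)$ when $\xi$ is uniform \cite[Lemma~3.22]{Kallenberg}.
\item If all sections $\Gamma_y$ of a Borel set $\Gamma\subseteq T\times T'$ have positive measure under a fixed probability measure on $T'$, then $\Gamma$ contains the graph of a Borel map $T\to T'$ \cite[Corollary~18.7]{Kechris}.
\end{enumerate}

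\begin{theorem}[Clocked controllers suffice]\label{thm:control}
For every SDS, specification $\varphi$, and strategy $\sigma$, there is a clocked controller $\pi$ with finite part $Z=Q_\Det\times C\times C$ such that $\PP^\pi_x[\varphi]\ge\PP^\sigma_x[\varphi]$ for all $x\in\X$.
\end{theorem}

A classical construction replaces a strategy by a Markov one with the same distribution at each single time~\cite{DS,Strauch}. This does not preserve $\omega$-regular probabilities in general. We first add a finite memory whose single-time distributions force the limit behavior, through the Borel--Cantelli lemma.

\begin{proof}
Let $(q_t)$ be the run of $\Det$, and let $x$ denote the starting state.

\para{Step 1: Blocks.} Put $t_0=0$. Given $t_j$, let $t_{j+1}$ be the least $n>t_j$ with
\[ \PP^\sigma_x[\exists t\ge n.\ c(q_t)>c_\infty]\le2^{-j-2},\qquad
\PP^\sigma_x[\forall t\in[t_j,n).\ c(q_t)\ne c_\infty]\le2^{-j-1}. \]
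Both probabilities tend to $0$ as $n\to\infty$, so $t_{j+1}$ exists. By induction, each $t_j$ is a Borel function of $x$. Let $\beta_j=\max\{c(q_t)\mid t_j\le t<t_{j+1}\}$. On every path, $\limsup_j\beta_j=c_\infty$. For $j\ge1$, each of the events $\beta_j>c_\infty$ and $\beta_j<c_\infty$ has probability at most $2^{-j-1}$. Hence
\begin{equation}\label{eq:blocks}
\sum_{j\ge1}\PP^\sigma_x[\beta_{j-1}\ne\beta_j]<\infty.
\end{equation}

\para{Step 2: Memory.} For $t_j\le t<t_{j+1}$, define
\[ z_t=\big(q_t,\ \beta_{j-1},\ \max\{c(q_n)\mid t_j\le n\le t\}\big)\in Z, \]
with $\beta_{-1}=0$. Then $z_0$ is constant, and $z_{t+1}$ is a Borel function of $(x,t,x_t,z_t)$. At time $t_{j+1}-1$, the last two entries of the memory are $(\beta_{j-1},\beta_j)$.

\para{Step 3: Forgetting the history.} By (F1), there are Borel kernels $\kappa_t(\cdot\mid x,x_t,z_t)$ that give the conditional law of $u_t$ given $(x_t,z_t)$ under $\PP^\sigma_x$, for every $x$. Let $\kappa$ be the strategy that draws $u_t$ from $\kappa_t$. It uses the same times $t_j$ and the same memory update.

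We claim that $(x_t,z_t)$ has the same law under $\PP^\kappa_x$ and $\PP^\sigma_x$. This is clear for $t=0$. If it holds at time $t$, then $(x_t,z_t,u_t)$ has the same law under both measures by the choice of $\kappa_t$. The next pair $(x_{t+1},z_{t+1})$ is the same function of this triple and of the independent disturbance $w_t$, which proves the claim.

In particular, each pair $(\beta_{j-1},\beta_j)$ has the same law under both measures, so~\eqref{eq:blocks} also holds for $\kappa$. By the Borel--Cantelli lemma, under either measure $\beta_j$ is almost surely eventually constant, and hence eventually equal to $c_\infty$. Therefore
\[ \PP^\kappa_x[\varphi]=\lim_j\PP^\kappa_x[\beta_j\text{ is even}]=\lim_j\PP^\sigma_x[\beta_j\text{ is even}]=\PP^\sigma_x[\varphi]. \]

\para{Step 4: Removing randomness.} By (F2), we can realize $\kappa$ as $u_t=g_t(x,x_t,z_t,\xi_t)$ with Borel maps $g_t$ and independent uniform variables $\xi_t$. Each fixed $\xi\in[0,1]^\NN$ gives a clocked controller. Let $J(x,\xi)$ be its probability of satisfying $\varphi$ from $x$. The path is a Borel function of $x$, $\xi$, and the disturbances. So, by Fubini's theorem, $J$ is Borel and $\int J(x,\xi)\,\mathrm{d}\xi=\PP^\kappa_x[\varphi]=\PP^\sigma_x[\varphi]$.

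It follows that the Borel set $\{(x,\xi)\mid J(x,\xi)\ge\PP^\sigma_x[\varphi]\}$ has a section of positive measure at every $x$. By (F3), it contains the graph of a Borel map $x\mapsto\xi(x)$. The clocked controller $u_t=g_t(x_0,x_t,z_t,\xi_t(x_0))$ has the required property. \qed
\end{proof}

\begin{remark}[Both infinite parts of the memory are needed]
Let $\Ui=(0,1]$. Suppose first that a single safe state is left with probability $u$ at each step. A finite-memory controller uses finitely many inputs, so it stays safe with probability $0$. The inputs $u_t=2^{-t-2}$ achieve $1/2$.

Next, let $\Init=(0,1/2]$. From $x_0$, move to a goal with probability $x_0$, to a fixed choice state with probability $1/2$, and to a trap otherwise. At the choice state, input $u$ leads to the goal with probability $1-u$ and to the trap otherwise. The goal is reached with probability at least $1/2$ exactly when $u\le2x_0$. A step counter and finite memory provide only finitely many inputs at that moment, so they cannot achieve $1/2$.
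\end{remark}

\para{Proof of Theorem~\ref{thm:main}.} Take $\Aut_\varphi$ from Theorem~\ref{thm:pairs}(i). The ``if'' directions follow from Theorem~\ref{thm:sound} and~\eqref{eq:product}, after integration in the case of an initial distribution.

For the converse in (i), choose a lossless resolver. The VSM of Theorem~\ref{thm:complete}(i) has $V(x^\times)=1-\PP^\pi_x[\varphi]$ for all $x$, so it proves $p$. For the converse in (ii), apply Theorem~\ref{thm:control} and then (i).

For (iii), use Theorem~\ref{thm:complete}(ii) instead. Take $\mu$ to be the law of $x_0^\times$ if an initial distribution is given. If $\Init$ is countable, take a measure with positive mass at every point of $\Init^\times$. We used only that the automaton has a lossless resolver, so the proof also covers deterministic Streett automata. \qed

\section{Polynomial Templates}

VSMs fit the synthesis method of~\cite{HMSZ}. Suppose that the dynamics are piecewise polynomial, the labels are given by polynomial inequalities, the moments of the disturbance are known, and the automaton is deterministic. Fix polynomial templates for $V$, for the inequalities defining $I$, and, if required, for a memoryless controller. Let each $W_i$ be $\delta$ times a polynomial template in $(x,\delta)$, and let $d(\delta)=\gamma\delta^\ell$ with a fixed $\ell\in\NN$ and an unknown $\gamma>0$.

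Condition (b) then holds by construction. We enforce $K(s,I)=1$ by requiring that the successor lie in $I$ for every disturbance. All remaining conditions are universally quantified polynomial entailments, with $\delta$ as the only new quantified variable. By Theorem~\ref{thm:sound}, any solution proves the threshold. The extra variable is useful even in simple cases.

\begin{example}[Null recurrence]
Let $\X=\Init=[-1,\infty)$. From $x>0$ move to $x+w$, with $w$ uniform on $[-1,1]$, and from $x\le0$ move to $1$. Consider $\G\F(x\le0)$ with the one-state B\"uchi automaton, and take
\[ I=\X,\qquad V=0,\qquad W_1(x,\delta)=2-2(1-\delta(x+1))^3,\qquad d(\delta)=\delta^2. \]
Write $y=1-\delta(x+1)\le1$. Then $W_1\ge0$, and $W_1<1$ implies $y>1/2$. For $x>0$ we have $\EE[(y-\delta w)^3]=y^3+y\delta^2$, so the expected decrease is $2y\delta^2>\delta^2$ whenever $W_1<1$. This VSM proves $p=1$.

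No nonnegative polynomial in $x$ alone decreases strictly in expectation at all $x>0$. Indeed, such a polynomial is convex for large $x$, and the step has mean zero.
\end{example}

\section{Related Work}

The safety and liveness components of LDBSMs~\cite{HMSZ} descend from stochastic invariants~\cite{CNZ} and recurrence certificates~\cite{CVS}. Streett supermartingales for probability one are due to Abate, Giacobbe, and Roy~\cite{AGR24}. The same authors decomposed quantitative specifications into a stochastic invariant and an almost-sure obligation, exactly for finite systems and approximately in general~\cite{AGR25}.

The work closest to ours is~\cite{AGIR}, together with~\cite{LMSS,KMMS} for general state spaces. The use of L\'evy's law to pass from one-step conditions to tail events is also central there. Inserting a better termination rule into their decomposition cannot remove its error, by Proposition~\ref{prop:loss}. Kura and Unno~\cite{KU} obtained completeness for probability one with distribution-valued supermartingales. Our functions $H_i$ are scalar transforms of the kind of count that their certificates track.

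For termination, Majumdar and Sathiyanarayana~\cite{MS} gave complete rules, in which exact lower bounds use a separate stochastic invariant for each precision. A general VSM likewise encodes a family of arguments indexed by a precision. Theorem~\ref{thm:complete}(ii) shows that, for a given initial distribution, no such family is needed. Summing a sequence of bounded supermartingales, as in that proof, goes back to Mertens, Samuel-Cahn, and Zamir~\cite{MSZ} and is also used in~\cite{MS}.

Discounting is a familiar route to lower bounds on reachability~\cite{TOUH}, and to B\"uchi objectives in reinforcement learning~\cite{Hahn19}. Converse theorems for reach-avoid barriers appear in~\cite{XO}, and value functions serve as almost-sure Streett certificates in~\cite{ACGMR}.

For finite systems, suitable LDBAs have lossless resolvers~\cite{CY,Hahn20}. The LDBA in Theorem~\ref{thm:pairs}(ii) is the standard one, and part (iii) shows that the finite-state result fails for infinite systems.

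For countable Markov decision processes with parity objectives, Kiefer et al.~\cite{KMST19,KMST20} showed that a step counter and one bit suffice, and that the counter alone does not. Cutting time into long blocks is an idea that they also use. Theorem~\ref{thm:control} needs more bits, but covers Borel state and input spaces. Its Step~3 builds on the construction of Derman and Strauch~\cite{DS,Strauch}. The representation of a randomized Markov strategy as a mixture of deterministic ones in Step~4 is classical; see~\cite{Feinberg}.

\section{Discussions}

VSMs characterize quantitative $\omega$-regular verification and control of Borel stochastic systems without approximation, using three real-valued components and a finite-valued resolver.

Our completeness results produce Borel certificates and controllers. They do not assert that polynomial ones exist, and we have not implemented the template method. It would be useful to identify classes of systems for which polynomial VSMs are complete. We also leave open whether the finite part of the memory in Theorem~\ref{thm:control} can be reduced to the state of $\Det$ and one bit, and how to obtain complete certificates when an adversary acts alongside the controller.

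\end{document}
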